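\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D^s_\mu}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Breakdown of $H^1$ geodesics]{Finite time breakdown of $H^1$ geodesics on volume preserving diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58D05, 35B44; Secondary 35Q35, 58B20}
\keywords{Geodesics, diffeomorphism groups, Euler-$\alpha$ equation, blow-up.}

\begin{abstract}
In \cite{Sh1}, Shkoller proved short time existence for the geodesics of the right invariant $H^1$ metric on $\D(M)$, the volume preserving $H^s$ diffeomorphisms of a closed $n$ dimensional manifold, for every $s>\frac n2+1$. The velocities of these geodesics solve the Euler-$\alpha$ equation. We show that this theorem cannot be made global in any dimension $n\ge2$. For each $n\ge6$ we give a closed manifold on which $C^\infty$ initial data, arbitrarily close to a steady flow, produce a velocity that becomes unbounded in finite time. On that manifold $\D$ is geodesically incomplete for all $s$. For each $n\ge2$ we prove incompleteness on the round sphere $S^n$ for an interval of exponents $s>\frac n2+1$. The same holds on the flat torus $\mathbb T^2$, where the $L^2$ metric is complete.
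\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By the work of Arnold \cite{A} and Ebin and Marsden \cite{EM}, an ideal fluid in a closed manifold $M$ follows a geodesic of the $L^2$ metric on $\D(M)$. Replacing this metric by the right invariant $H^1$ metric gives the mean motion model of Holm, Marsden, and Ratiu \cite{HMR}, the Euler-$\alpha$ equation
\begin{equation}\label{ea}
\partial_tV+\mathcal L_UV=-d\Pi,\qquad V=(1+\alpha^2\triangle)U,\qquad \operatorname{div}U=0 .
\end{equation}
Here $\triangle$ is the Laplace--de Rham operator, and vector fields are identified with $1$-forms. Shkoller \cite{Sh1} derived (\ref{ea}) on closed manifolds and proved that it is locally well-posed in $H^s$ for $s>\frac n2+1$. Manifolds with boundary were treated in \cite{MRS,Sh2}.

Whether the geodesics continue for all time has been known only in special cases. In dimension two, smooth solutions are global \cite{Sh2}, and so are planar solutions whose vorticity $dV$ is a finite measure \cite{OS}. There are global results for axisymmetric flows without swirl \cite{JNTX}, and continuation criteria in dimension three \cite{HL}, where the general question is recorded as open in \cite{KLMP}. On the full diffeomorphism group, Sobolev geodesics can break down \cite{BPV}, but they do so by compression, which is excluded here.

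For the $L^2$ metric, Elgindi \cite{El} and C\'ordoba, Mart\'inez-Zoroa, and Zheng \cite{CMZ} obtained blow-up from $C^{1,\gamma}$ data. Blow-up from smooth data has recently been obtained in \cite{OAI,ABC,Z}. We know of no earlier solution of (\ref{ea}), on a closed manifold of any dimension, that starts in the class of \cite{Sh1} and leaves it in finite time. This paper gives two families of such solutions, one of them with $C^\infty$ data.

\subsection{Motivation for the constructions}
The smoothing in (\ref{ea}) works against a point singularity. A velocity gradient of size $A$ at a single small scale requires a circulation of $V$ of size $A$, and circulation is conserved. We get around this in two ways.

For smooth data we use the suspension $N$ of a hyperbolic automorphism of the torus. Its flow multiplies certain $1$-forms by an exponential factor without creating small scales. This is the dynamo of Arnold, Zeldovich, Ruzmaikin, and Sokoloff \cite{AZRS}. On $N\times S^3$ we let the speed of this flow depend on the distance to a pole of $S^3$, and we put very small seeds of momentum on nested spherical shells. Each seed grows until it acts as a wall that reverses the speed on its shell. Because the shell has positive thickness and the metric is nonlocal, the speed inside the shell is not only reversed but increased by a fixed factor, much as for a stack of bouncing balls. The next shell repeats the process in less time. The idea of choosing the manifold so that it carries the desired dynamics is Tao's \cite{T}. The use of infinitely many separated pieces, each driven by the larger ones, follows \cite{CMZ}.

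For rough data we put infinite total circulation into the initial vorticity, on thin rings accumulating at a point. The hyperbolic geometry, and the idea of making self-interaction negligible by letting many scales act at once, come from \cite{El,CMZ}. The point here is that rings with \emph{growing} circulations can still have summable $H^s$ norms.

\subsection{Outline}
Section 2 recalls the local theory. In Section 3 we prove the main result, Theorem \ref{main}: for every closed $X$, possibly a point, there are $C^\infty$ data on $N\times S^3\times X$ for which $\|U(t)\|_{L^\infty}$ becomes unbounded in finite time. This covers every dimension $n\ge6$. In Section 4 we prove Theorem \ref{rough}: for every $n\ge2$ there is $s_n>\frac n2+1$ such that $\D(S^n)$ is geodesically incomplete for $\frac n2+1<s<s_n$, and likewise for $\mathbb T^2$. Section 5 draws the consequences for stability and explains where the dimension six comes from.

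We do not settle the case of $C^\infty$ data in dimensions $3$, $4$ and $5$, and we do not determine the best value of $s_n$.

\section{Functional-Analytic Setting}

\subsection{Preliminaries}
As in \cite{Sh1}, $M$ is closed and oriented and $\alpha=1$. We write $P_e$ for the Hodge projection onto divergence-free fields and set $\K=(1+\triangle)^{-1}P_e$. The notation $f\asymp g$ means $C^{-1}g\le f\le Cg$.

\begin{thm}[{\cite[Theorems 3.2 and 3.3]{Sh1}}]\label{local}
Let $s>\frac n2+1$. Every divergence-free $U_0\in H^s$ is the initial velocity of a unique maximal $H^1$ geodesic $\eta:[0,T^*)\to\D(M)$ with $\eta(0)=e$. The field $U=\dot\eta\circ\eta^{-1}$ lies in $C([0,T^*);H^s)$ and solves (\ref{ea}).
\end{thm}

Conversely, the flow of a smooth solution of (\ref{ea}) is a geodesic. By uniqueness, $\eta(t)$ commutes with every isometry that preserves $U_0$.

\subsection{Transport of momentum}
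We need Kelvin's theorem at the regularity of Theorem \ref{local}.

\begin{lemma}\label{kelvin}
If $n\ge2$ and $U_0=\K v$ with $v\in H^{s-2}$, then $U(t)=\K(\eta(t)_*v)$.
\end{lemma}

\begin{proof}
We have $U\in C_tC^1$ and $V\in C_tL^2$. For a fixed divergence-free $Y\in H^1$, equation (\ref{ea}) gives $\frac d{dt}\int V(Y)=\int V([U,Y])$. Now take $Y(t)=\eta(t)_*Y_0$ with $Y_0$ smooth and divergence-free. Then $Y\in C_tH^1\cap C^1_tL^2$ and $\partial_tY=-[U,Y]$. Hence $\int V(Y)$ is constant, equal to $\int v(Y_0)=\int(\eta_*v)(Y)$. Such $Y(t)$ are dense among the divergence-free $L^2$ fields, so $V=P_e\eta_*v$.
\end{proof}

\section{Breakdown from smooth data}

\subsection{The manifold and the reduced equations}
Take a matrix in $SL_2(\mathbb Z)$ with eigenvalues $e^{\pm\lambda}$, $\lambda>0$, and linear eigencoordinates $x,y$ on $\mathbb R^2$. Let $N$ be the quotient of $\mathbb T^2\times\mathbb R$ by $(x,y,z)\mapsto(e^\lambda x,e^{-\lambda}y,z+\lambda)$. The forms
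$$\theta^0=dz,\qquad\theta^+=e^{-z}dx,\qquad\theta^-=e^{z}dy$$
descend to $N$, and we declare them orthonormal. The dual fields $E_0,E_+,E_-$ are divergence-free. We have $d\theta^\pm=\mp\theta^0\wedge\theta^\pm$, and so $*d\theta^\pm=-\theta^\mp$ for a suitable orientation. Thus $\triangle\theta^0=0$ and $\triangle\theta^\pm=\theta^\pm$.

Let $M=N\times S^3\times X$ with the product metric, where $S^3$ is the unit sphere and $X$ is any closed oriented Riemannian manifold. Fix $o\in S^3$ and let $r$ be the distance to $o$. A function on $S^3$ is \emph{zonal} if it depends only on $r$. On functions on $S^3$ put $G_j=(j+\triangle)^{-1}$, $j=1,2$.

\begin{lemma}\label{red}
Let $p,q_\pm$ be smooth zonal functions solving
\begin{equation}\label{sys}
\partial_tq_\pm=\pm aq_\pm,\qquad \partial_tp=q_-b_--q_+b_+,\qquad a=G_1p,\quad b_\pm=G_2q_\pm .
\end{equation}
Then $U=aE_0+b_+E_++b_-E_-$ solves (\ref{ea}) on $M$. Smooth zonal data give a unique smooth solution of (\ref{sys}) on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $a$ is unbounded.
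\end{lemma}

\begin{proof}
The field $U$ is divergence-free, and $V=p\theta^0+q_+\theta^++q_-\theta^-$. Therefore
$$\iota_UdV=-aq_+\theta^++aq_-\theta^-+(q_+b_+-q_-b_-)\theta^0-(a\,dp+b_+dq_++b_-dq_-).$$
The last bracket is a closed form on $S^3$, since all the functions are zonal, and so it is exact. Cartan's formula now gives (\ref{ea}).

The system (\ref{sys}) is an ordinary differential equation with a bounded quadratic right side on zonal $C^l$ functions, for each $l\ge0$. If $a$ is bounded on a finite interval, then so are $q_\pm$, $b_\pm$ and $p$. The estimate $\|fg\|_{C^l}\le C_l(\|f\|_{C^0}\|g\|_{C^l}+\|f\|_{C^l}\|g\|_{C^0})$ and Gronwall's inequality then bound every $C^l$ norm.
\end{proof}

\subsection{The potential of a shell}
For zonal $f$ we have $(j+\triangle)f=(-F''+(j-1)F)/\sin r$, where $F=f\sin r$. Hence, for zonal $g$,
\begin{equation}\label{green}
G_jg(r)=\int_{S^3}\psi_j(\min(r,r'))\,\gamma_j(\max(r,r'))\,g(r')\,d\mathrm{vol},
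\end{equation}
where
$$\psi_1=\frac r{\sin r},\quad\gamma_1=\frac{\pi-r}{4\pi^2\sin r},\quad
\psi_2=\frac{\sinh r}{\sin r},\quad\gamma_2=\frac{\sinh(\pi-r)}{4\pi\sinh\pi\,\sin r}.$$
In particular $G_jg(o)=\int\gamma_jg$.

Let $\delta>0$ be a small absolute constant, fixed in the proof of Lemma \ref{bounce}, and let $S_R=\{R\le r\le(1+\delta/2)R\}$. Fix a nonzero smooth $\chi\ge0$ supported in $[1,1+\delta/2]$. Put $\chi_R=\nu_RR^{-2}\chi(r/R)$, with $\nu_R$ chosen so that $G_2\chi_R(o)=1$. Then $\nu_R$ has a positive limit as $R\to0$.

\begin{lemma}\label{shell}
Let $R$ be small, and let $g\ge0$ be continuous, zonal and supported in $S_R$. Put $W=G_jg$ and $w=W(o)$.
\begin{itemize}
\item[a)] $0\le W\le Cw\min(1,R/r)$ on $S^3$.
\item[b)] $|W-w|\le Cr^2w$ for $r\le R$, and $|W-w|\le\delta w$ on $S_R$.
\item[c)] $|\gamma_1/\gamma_2-1|\le\delta$ on $S_R$, and $\int g\asymp Rw$.
\item[d)] For each $c>0$ there is $c'>0$ such that, for all small $R$, the conditions $j=1$, $g\ge c\chi_R$ and $w\le3$ imply $\int gW\le(w-c')\int g$.
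\end{itemize}
\end{lemma}

\begin{proof}
We have $\psi_j=1+O(r^2)$ and $4\pi r\gamma_j=1+O(r)$ near $o$, and $0<\gamma_j\le C/r$ everywhere. With (\ref{green}) this gives a), b) and c). For d), formula (\ref{green}) gives
$$w\psi_1(r)-W(r)=\int_{\{r'<r\}}\frac{r-r'}{4\pi\sin r\sin r'}\,g(r')\,d\mathrm{vol}.$$
Multiply by $g$, integrate, and use $g\ge c\chi_R$ in both factors on the right. By scaling, the result is at least $c''R$ with $c''>0$ independent of $R$. Since $\int g\le CR$ and $\psi_1\le1+CR^2$ on $S_R$, the claim follows.
\end{proof}

\subsection{Reflection from one shell}
The next lemma describes one shell in a background of speed close to $1$. The speed at the pole will be close to $1-w$, so part iii) says that it is reversed and strictly increased.

\begin{lemma}\label{bounce}
There are constants $C_0,\sigma>0$ such that the following holds for all small $R$ and large $\Lambda$. Let $\bar\tau\le3\Lambda$, and let $q,Q$ solve, for $0\le\tau\le\bar\tau$,
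$$\dot q=(h-W)q,\qquad\dot Q=(b+\beta)q,\qquad W=G_1Q,\quad b=G_2q,$$
with $Q(0)=0$ and $q(0)=e^{\varphi-\Lambda}\chi_R$. Here $\varphi,h,\beta$ are continuous and zonal, and on $S_R$ they satisfy
$$|\varphi|\le1,\qquad|h-1|\le\Lambda^{-2},\qquad0\le\beta\le\Lambda^{-2}.$$
Then $m=b(o)$ and $w=W(o)$ satisfy:
\begin{itemize}
\item[i)] $m\le\frac65$, $w\le\frac{11}5$, and $m\le C_0e^{-|\tau-\Lambda|/3}$;
\item[ii)] $\int_0^{\min(\bar\tau,\Lambda)}w\,d\tau\le C_0$;
\item[iii)] $w\ge2+2\sigma$ for $\tau\ge\Lambda+C_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varepsilon=\Lambda^{-2}$. Both $q$ and $Q$ are nonnegative and supported in $S_R$. By Lemma \ref{shell} b) and c), with absolute implied constants,
\begin{equation}\label{mw}
\dot m=m\bigl(1-w+O(\varepsilon+\delta w)\bigr),\qquad
\dot w=(1+O(\delta))m^2+O(\varepsilon m),
\end{equation}
and $\dot w\ge(1-\delta)^2m^2$. Let $\mathcal H=m^2+(w-1)^2$. As long as $\mathcal H\le4$, (\ref{mw}) gives $\dot{\mathcal H}=O(\delta\dot w+\varepsilon)$, and hence $\mathcal H=1+O(\delta+\Lambda^{-1})$. We fix $\delta$ so small that, for large $\Lambda$,
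\begin{equation}\label{H}
\tfrac34\le\mathcal H\le\tfrac54\quad\text{on }[0,\bar\tau].
\end{equation}
This gives the first two bounds in i).

Let $\tau_1$ be the first time at which $w=\frac12$, or $\bar\tau$ if there is none. On $[0,\tau_1]$ we have $\dot m\ge m/3$, so $\int_0^\tau m\le3m(\tau)$. It follows that $w\le Cm$ there, and that $\int_0^{\tau_1}w\le C$. Integrating the equation for $q$ pointwise gives
\begin{equation}\label{prof}
q\asymp e^{\tau-\Lambda}\chi_R,\qquad m\asymp e^{\tau-\Lambda}\qquad(0\le\tau\le\tau_1).
\end{equation}
In particular $\tau_1\le\Lambda+C$. If $\tau_1=\bar\tau$, the lemma follows with $C_0$ large, so suppose that $\tau_1<\bar\tau$.

While $\frac12\le w\le\frac32$, (\ref{H}) gives $m^2\ge\frac12$, and so $\dot w\ge\frac13$. Hence $\tau_1\ge\Lambda-C$ by (\ref{prof}). Also $w\ge\frac32$ for $\tau\ge\tau_1+3$, and then $\dot m\le-m/3$. This proves i) and ii).

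Integrating $\dot Q\ge bq$ over $[\tau_1-1,\tau_1]$ and using (\ref{prof}), we get $Q\ge c\chi_R$ for all $\tau\ge\tau_1$. Lemma \ref{shell} c) and d) then give
\begin{equation}\label{spread}
\int Q\ge cR,\qquad\int QW\le(w-c')\int Q .
\end{equation}
Since $G_1$ and $G_2$ are symmetric,
$$\frac12\frac d{d\tau}\int(qb+QW)=\int(hb+\beta W)q
=\int\dot Q+\int\bigl[(h-1)b+\beta(W-1)\bigr]q .$$
The last integral is $O(\varepsilon mR)$. Moreover $\int qb\le Cm^2R$, and $\int_0^{\bar\tau}m\le C$ by i). Integrating in time gives
$$\int QW\ge2\int Q-C(m^2+\varepsilon)R .$$
Comparing with (\ref{spread}), we find $w\ge2+c'-C(m^2+\varepsilon)$ for $\tau\ge\tau_1$. In view of i), this proves iii) with $\sigma=c'/4$ once $C_0$ and $\Lambda$ are large.
\end{proof}

\subsection{The cascade}

\begin{thm}\label{main}
Let $M=N\times S^3\times X$. Every $C^\infty$ neighborhood of the steady solution $E_0$ contains a divergence-free field $U_0$ whose solution of (\ref{ea}) is smooth on $M\times[0,T^*)$, with $T^*<\infty$ and
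$$\limsup_{t\uparrow T^*}\|U(t)\|_{L^\infty}=\infty .$$
Moreover $|U|\le C/r$ on $[0,T^*)$, so the velocity stays bounded away from $N\times\{o\}\times X$.
\end{thm}

\begin{proof}
We shall choose a small $\rho\le\frac14$ and then a large even integer $k_0$. The constants $C$ do not depend on $\rho$, $k_0$ or $k$, and all indices are at least $k_0$. Put
$$r_k=\rho^k,\quad S_k=S_{r_k},\quad\chi_k=\chi_{r_k},\quad B_k=\{r\le2r_k\},\quad\epsilon_k=(-1)^k,$$
and solve (\ref{sys}) with
$$p(0)=1,\qquad q_\pm(0)=\sum_{\epsilon_k=\pm1}e^{-k^3}\chi_k .$$
Since $\|\chi_k\|_{C^l}\le C_l\rho^{-(l+2)k}$, these data are smooth, and $U_0\to E_0$ in $C^\infty$ as $k_0\to\infty$.

On $[0,T^*)$ define
$$\phi=\int_0^ta\,dt',\qquad q_k=e^{-k^3+\epsilon_k\phi}\chi_k,\qquad W_k=G_1\int_0^tq_kb_{\epsilon_k}\,dt',$$
and $m_k=G_2q_k(o)$, $w_k=W_k(o)$. Then
\begin{equation}\label{dec}
a=1-\sum_k\epsilon_kW_k,\qquad b_\pm=\sum_{\epsilon_k=\pm1}G_2q_k .
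\end{equation}
Lemma \ref{shell} applies to $G_2q_k$, to $W_k$, and to every forward increment of $W_k$ in time.

We construct times $0=t_{k_0}<t_{k_0+1}<\dots$ in $[0,T^*)$. Put $A_k=\epsilon_ka(t_k,o)$ and $\Lambda_k=k^3+\log A_k$, so that $A_{k_0}=1$. We shall show by induction that for each $k$ the following hold, the last three on $[0,t_{k+1}]$.
\begin{itemize}
\item[(H1)] $\phi(t_{k+1},o)=0$, $\ (1+\sigma)A_k\le A_{k+1}\le2A_k$, $\ t_{k+1}-t_k\le3\Lambda_k/A_k$, and $\epsilon_ka(t_{k+1})\le-A_k/2$ on $S_k$.
\item[(H2)] $|\phi(t,o)|\le\Lambda_k+k/2$, $\ m_k\le\frac32A_k$, and $w_k\le3A_k$.
\item[(H3)] For $j\le k$ we have $w_j\le3A_j+\frac12$, and $m_j\le e^{-j^2}$ when $t\ge t_{j+1}$.
\item[(H4)] $m_{k+1}+w_{k+1}\le e^{-k}$. On $B_{k+1}$ we have $|a-a(t,o)|\le e^{-k/2}$ and $|\phi-\phi(t,o)|\le1$.
\end{itemize}
Assume these for the indices below $k$. When $k=k_0$, the bounds (H4) for $k-1$ hold at $t=0$. We have $1\le A_j\le2^j$ and $\Lambda_j\le2j^3$ for $j\le k$.

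Call $\bar t<T^*$ \emph{admissible} if $t_k\le\bar t\le t_k+3\Lambda_k/A_k$ and $\phi(\cdot,o)$ has no zero in $(t_k+\Lambda_k/A_k,\bar t)$. By (H1), every admissible time satisfies
\begin{equation}\label{time}
\bar t\le\sum_{j\ge k_0}6j^3(1+\sigma)^{k_0-j}\le Ck_0^3 .
\end{equation}
We use a continuity argument. Suppose that $\bar t$ is admissible and that on $[0,\bar t]$
\begin{equation}\label{boot}
\begin{gathered}
|\phi|\le\Lambda_k+k\ \text{ on }B_{k+1},\qquad m_k\le2A_k,\qquad w_j\le4A_j\quad(j\le k),\\
m_j\le2e^{-j^2}\quad(j<k,\ t\ge t_{j+1}).
\end{gathered}
\end{equation}
These finitely many inequalities are strict when $\bar t=t_k$. We show that they remain strict.

\emph{The inner shells.} For $j>k$, (\ref{boot}) gives $m_j\le e^{-j^3+k^3+2k}$, so that $\sum_{j>k}2^jm_j\le e^{-k^2}$. In particular $m_i\le2^{i+1}$ for every $i$. By (\ref{dec}) and Lemma \ref{shell} a) and c), for every $j$,
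\begin{equation}\label{wdot}
\dot w_j\le Cm_j\sum_im_i\min(1,\rho^{i-j})\le C2^jm_j .
\end{equation}
With (\ref{time}) this yields
\begin{equation}\label{inner}
\sum_{j>k}(m_j+w_j)\le e^{-k}.
\end{equation}
The ball $B_{k+1}$ lies in $\{r\le r_k\}$. So on $B_{k+1}$, by Lemma \ref{shell} a) and b),
$$|a-a(t,o)|\le Cr_{k+1}^2\sum_{j\le k}w_j+C\sum_{j>k}w_j\le Ce^{-k}.$$
Using (\ref{time}) once more, we obtain (H4) on $[0,\bar t]$.

\emph{The outer shells.} By (\ref{boot}) and (\ref{wdot}), at each time $t\le\bar t$,
\begin{equation}\label{outer}
\sum_{j<k,\ t_{j+1}\le t}(m_j+\dot w_j)\le e^{-k_0}.
\end{equation}
Together with (H2) for $j$ and (\ref{time}), this gives $w_j\le3A_j+\frac12$ for $j<k$. Now let $j<k$ and $t\ge t_{j+1}$. On $S_j$, by (H1), (\ref{dec}) and Lemma \ref{shell} a),
$$\epsilon_ja(t)\le-\frac{A_j}2+C\sum_{i\le j}\bigl(w_i(t)-w_i(t_{j+1})\bigr)+C\sum_{i>j}\rho^{i-j}w_i(t).$$
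The first sum is at most $Ck_0^3e^{-k_0}$ by (\ref{outer}). In the second, $w_i\le4\cdot2^{i-j}A_j$, so it is at most $C\rho A_j$. We fix $\rho$ so small that, for large $k_0$, the right side is negative. Then $q_j$ decreases after time $t_{j+1}$, and $m_j\le e^{-j^2}$. This is (H3) for $j<k$.

\emph{The shell $S_k$.} Put $\tau=A_k(t-t_k)$ and
$$q=\frac{q_k}{A_k},\qquad Q=\frac1{A_k}\int_{t_k}^tq_kb_{\epsilon_k}\,dt',\qquad\varphi=\epsilon_k\phi(t_k).$$
These solve the system of Lemma \ref{bounce} with $R=r_k$ and $\Lambda=\Lambda_k$, where
\begin{align*}
A_k(h-1)&=\epsilon_k\bigl(a(t_k)-a(t_k,o)\bigr)-\sum_{j\ne k}\epsilon_k\epsilon_j\bigl(W_j(t)-W_j(t_k)\bigr),\\
A_k\beta&=\sum_{j\ne k,\ \epsilon_j=\epsilon_k}G_2q_j\ \ge0 .
\end{align*}
By (H1) and (H4) for $k-1$, we have $|\varphi|\le1$ on $B_k$. By (H4) for $k-1$, (\ref{time}), (\ref{inner}) and (\ref{outer}), on $B_k$,
$$|h-1|+\beta\le Ce^{-k_0/2}(1+\sigma)^{k_0-k}\le\frac1{4k^6}\le\Lambda_k^{-2}.$$
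The middle inequality holds for all $k\ge k_0$ if $k_0$ is large, because $k\le k_0(1+k-k_0)$. So Lemma \ref{bounce} applies. Its part i), with (H4) for $k-1$, gives $m_k\le\frac32A_k$ and $w_k\le3A_k$.

Let $\Phi(\tau)=\epsilon_k\phi(t,o)$, so that $\Phi(0)=0$ and $\Phi'=h(o)-w$. By Lemma \ref{bounce},
\begin{equation}\label{phase}
\Phi=\tau+O(1)\ \ (\tau\le\Lambda_k+C_0),\qquad-\tfrac54\le\Phi'\le-1-\sigma\ \ (\tau\ge\Lambda_k+C_0).
\end{equation}
Since $\bar t$ is admissible, $-C\le\Phi\le\Lambda_k+C$. This proves (H2) on $[0,\bar t]$. With (H4), all the inequalities in (\ref{boot}) are now strict.

Thus (\ref{boot}) holds for every admissible $\bar t$. By (\ref{dec}) and (\ref{inner}), $a$ is bounded uniformly over admissible times, so by Lemma \ref{red} these times do not accumulate at $T^*$. By (\ref{phase}), the last admissible time is therefore a zero of $\Phi$, at some $\tau\in[\frac32\Lambda_k,\frac52\Lambda_k]$. Call this time $t_{k+1}$. There we have
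$$A_{k+1}=-A_k\Phi'\in[(1+\sigma)A_k,2A_k],\qquad m_k\le C_0A_ke^{-\Lambda_k/6}\le e^{-k^2}.$$
On $S_k$ we also have $\epsilon_ka=A_k(h-W)\le-A_k/2$, since $W\ge2(1-\delta)$. This completes the induction.

By (\ref{time}), the times $t_k$ increase to a finite limit, while $|a(t_k,o)|\ge(1+\sigma)^{k-k_0}\to\infty$. So this limit is $T^*$. Finally, $m_k+w_k\le C2^k$ and $r_k\le4^{-k}$, so (\ref{dec}) and Lemma \ref{shell} a) give $|U|\le C/r$.
\end{proof}

\section{Breakdown in every dimension}

In this section $M$ is the round sphere $S^n$, $n\ge2$, or the flat square torus $\mathbb T^2$. The notation is independent of Section 3. Fix $o\in M$ and normal coordinates $x=(x',z)\in\mathbb R^{n-1}\times\mathbb R$ at $o$, and put $r=|x'|$. The group $H=O(n-1)\times O(1)$ acts on $M$ by isometries, and every closed $H$-invariant $1$-form is exact. An invariant vector field has the form $u^r\partial_r+u^z\partial_z$, with $u^r=0$ on $\{r=0\}$ and $u^z=0$ on $\{z=0\}$.

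\subsection{A system of ordinary differential equations}
Let
$$\kappa(\Theta)=e^{(n-1)\Theta}(1+e^\Theta)^{-n}\le\min(1,e^\Theta).$$
In the next lemma, $e^{\Theta_k}$ will be the aspect ratio of the $k$th ring and $\Gamma_k$ its circulation.

\begin{lemma}\label{ode}
Given $0<c_0\le C_0$, there are $\beta\in(0,\frac18]$ and $C_1\ge1$ with the following property. Let $0<\vartheta\le\frac14$ and $\Gamma_k=\vartheta e^{\beta\vartheta k}$ for $k\ge0$. Suppose that on $[0,T]$
$$\dot\Theta_k=\sum_{j<k}\Gamma_jK_j,\qquad\Theta_k(0)=-\vartheta k,\qquad c_0\kappa(\Theta_j)\le K_j\le C_0\kappa(\Theta_j),$$
with $K_j$ continuous, and that $\Theta_k(T)\to-\infty$ as $k\to\infty$. Then, for all $k$,
$$T\le C_1,\qquad\Theta_k\le C_1,\qquad\int_0^T\Gamma_ke^{\Theta_k/2}\,dt\le C_1\vartheta .$$
\end{lemma}

\begin{proof}
Put $x_k=\vartheta k$. Each $\Theta_k$ is nondecreasing in time, $\Theta_0=0$, and
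\begin{equation}\label{step}
\Theta_{k+1}-\Theta_k=-\vartheta+\int_0^t\Gamma_kK_k\,dt'\ge-\vartheta .
\end{equation}
Let $c(D)=c_0\min_{[-D,0]}\kappa$ and $c_1=c(1)/(2e)$. Choose $D\ge2$ with $4C_0e^{-D}\le c_1$, and then $\beta=\min(\frac18,c(D)/c(1))$. We claim that whenever $\Theta_k(t)\le-D$,
\begin{equation}\label{claim}
\dot\Theta_k\ge c_1e^{\beta x_k+2\beta(\Theta_k+D)},\qquad\Theta_{k+1}\le\Theta_k-\vartheta/2 .
\end{equation}

We use induction on $k$. Let $j\le k$ be the first index with $\Theta_j(t)\le-D$. The second inequality for the indices $j,\dots,k-1$ gives $x_j\ge x_k+2(\Theta_k+D)$. Let $l$ be the last index below $j$ with $\Theta_l\ge0$, so that $-D<\Theta_i<0$ for $l<i<j$.

Suppose that $x_j-x_l\le1/\beta$. By (\ref{step}), the $\lfloor1/\vartheta\rfloor$ indices following $l$ lie below $j$ and have $\Theta_i\in[-1,0)$. They contribute at least $\frac12c(1)e^{\beta x_j-1}$ to $\dot\Theta_k$. If instead $x_j-x_l>1/\beta$, then the $\lfloor1/(\beta\vartheta)\rfloor$ indices preceding $j$ lie above $l$, and they contribute at least $\frac1{2\beta}c(D)e^{\beta x_j-1}$. In both cases $\dot\Theta_k\ge c_1e^{\beta x_j}$, which gives the first inequality in (\ref{claim}). That inequality also holds at all earlier times, so
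$$\int_0^t\Gamma_kK_k\,dt'\le\frac{\vartheta C_0}{c_1}\int_{-\infty}^{-D}e^{\Theta-2\beta(\Theta+D)}\,d\Theta\le\frac\vartheta2 .$$
By (\ref{step}), the claim is proved.

Let $\tau_k$ be the last time in $[0,T]$ with $\Theta_k\le-D$, or $0$ if there is none. Then $\tau_0=0$, the sequence $\tau_k$ is nondecreasing by (\ref{claim}), and $\tau_k=T$ for large $k$. Between $\tau_k$ and $\tau_{k+1}$ we have $-D-\vartheta\le\Theta_{k+1}\le-D$, so (\ref{claim}) gives $\tau_{k+1}-\tau_k\le2\vartheta e^{-\beta x_k}/c_1$. Summing, we get $T-\tau_k\le Ce^{-\beta x_k}$ with $C$ independent of $\vartheta$. The case $k=0$ bounds $T$.

Next, $\Theta_k(\tau_k)\le0$ and $\dot\Theta_k\le C_0e^{\beta x_k}/\beta$, so $\Theta_k\le C$. Hence the integral of $\Gamma_ke^{\Theta_k/2}$ over $[\tau_k,T]$ is at most $C\vartheta$. By (\ref{claim}), its integral over $[0,\tau_k]$ is at most $\vartheta c_1^{-1}\int_{-\infty}^{-D}e^{\Theta/2-2\beta(\Theta+D)}d\Theta\le C\vartheta$.
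\end{proof}

\subsection{The velocity of a ring}
The operator $\K$ is a classical pseudodifferential operator of order $-2$, with principal symbol $|\xi|^{-2}(I-\xi\otimes\xi/|\xi|^2)$. Fix a small coordinate ball $B$ about $o$ on which the volume density lies in $[\frac12,2]$. By the standard kernel estimates \cite[Chapter VI, \S4]{St}, the kernel $S$ of $\K$ satisfies
\begin{equation}\label{ker}
|\partial_x^jS(x,y)|\le C|x-y|^{2-n-j}\qquad(j=1,2;\ x,y\in B).
\end{equation}
At $x=0$, the leading part of $\partial_xS$ is the derivative of the Euclidean Stokes kernel, and the remainder comes from a symbol of order $-2$. Thus
\begin{equation}\label{stokes}
\partial_zS^{zz}(0,y)=\frac{y_n(ny_n^2-|y|^2)}{2|S^{n-1}|\,|y|^{n+2}}+O(|y|^{3/2-n}).
\end{equation}

Fix a smooth $g\ge0$ supported in $[1,2]$ with $\int g=1$, and let $C_2=2^n\max g^2$. A \emph{ring of type} $(\Gamma,\ell,h)$ is a $1$-form
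$$v=-\operatorname{sgn}(z)f(r,|z|)\,dz,\qquad f(r,z)=\int_r^\infty\omega(r',z)\,dr',$$
where $\omega$ is continuous and supported in $[\ell/2,4\ell]\times[h/2,4h]$, with
$$0\le\omega\le\frac{C_2\Gamma}{\ell h},\qquad\iint\omega\,dr\,dz=\Gamma .$$
Thus $v$ is $H$-invariant, and $dv=\omega\,dr\wedge dz$ for $z>0$.

\begin{lemma}\label{ring}
There are $c_0,C_0>0$, and for each $\bar\Theta$ there are $h_*,C_*>0$, with the following property. Let $v$ be a ring with $h\le h_*$ and $\Theta=\log(\ell/h)\le\bar\Theta$. Put $u=\K v$ and $E=\Gamma e^{\Theta/2}$. Then $Du(o)=a\operatorname{diag}(1,\dots,1,1-n)$, where
\begin{equation}\label{strain}
c_0\Gamma\kappa(\Theta)\le na\le C_0\Gamma\kappa(\Theta).
\end{equation}
At points of $B$ with $r,z>0$,
\begin{align}
|u^r/r-a|+|u^z/z+(n-1)a|&\le C_*E\,|x|/h,\label{in}\\
|u^r/r|+|u^z/z|&\le C_*E\min\bigl(1,(h/z)^{1/2}\bigr).\label{out}
\end{align}
\end{lemma}

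\begin{proof}
Take $h_*$ so small that $v$ is supported well inside $B$. We have $0\le f\le C\Gamma/h$, and $v$ is supported where $r\le4\ell$ and $h/2\le|z|\le4h$. The form of $Du(o)$ follows from invariance and $\operatorname{div}u=0$. With $\varrho^2=r^2+z^2$,
$$\partial_r\frac{r^{n-1}z}{\varrho^n}=r^{n-2}\,\frac{z(nz^2-\varrho^2)}{\varrho^{n+2}} .$$
So (\ref{stokes}) and an integration by parts in $r$ give
$$(n-1)a=\frac{|S^{n-2}|}{|S^{n-1}|}\iint\frac{r^{n-1}z}{\varrho^n}\,\omega\,dr\,dz+O\bigl(\Gamma e^{(n-1)\Theta}h^{1/2}\bigr).$$
The integral is comparable to $\Gamma\kappa(\Theta)$, with constants depending only on $n$. The error is less than half the main term if $h_*$ is small in terms of $\bar\Theta$. This proves (\ref{strain}).

Since $|x-y|^{1-n}\le|x'-y'|^{3/2-n}|z-y_n|^{-1/2}$, the bound (\ref{ker}) gives
$$|Du|\le C\frac\Gamma h\,\ell^{1/2}h^{1/2}=CE\quad\text{on }B .$$
It also gives $|D^2u|\le C\Gamma\ell^{n-1}h^{-n}$ for $|x|\le h/4$, and $|Du|\le C\Gamma\ell^{n-1}|z|^{1-n}$ for $|z|\ge8h$. As $\Theta\le\bar\Theta$, we conclude that on $B$
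$$|Du(x)-Du(o)|\le C_*E|x|/h,\qquad|Du(x)|\le C_*E\min(1,h/|z|).$$
Integrate $\partial_ru^r$ from $r=0$ and $\partial_zu^z$ from $z=0$ to obtain (\ref{in}) and (\ref{out}).
\end{proof}

\subsection{Incompleteness}

\begin{thm}\label{rough}
Let $M$ be the round sphere $S^n$, $n\ge2$, or the flat square torus $\mathbb T^2$. There are $s_n>\frac n2+1$ and a divergence-free field $U_0$, smooth away from one point, with the following property. For every $s\in(\frac n2+1,s_n)$ we have $U_0\in H^s$, and the geodesic in $\D(M)$ with initial velocity $U_0$ has $T^*<\infty$.
\end{thm}

\begin{proof}
Take $c_0,C_0$ from Lemma \ref{ring}, then $\beta,C_1$ from Lemma \ref{ode}, and then $h_*,C_*$ for $\bar\Theta=C_1+1$. The parameter $\vartheta\le\frac14$ is chosen last. For $k\ge0$ let $h_k=2^{-k}h_*$ and $\ell_k=e^{-\vartheta k}h_k$, and let $v_k$ be the smooth ring with
$$\omega_k=\frac{\Gamma_k}{\ell_kh_k}\,g(r/\ell_k)\,g(z/h_k).$$
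For $s\ge2$, scaling and interpolation give
$$\|v_k\|_{H^{s-2}}\le C\frac{\Gamma_k}{h_k}(\ell_k^{n-1}h_k)^{1/2}\ell_k^{2-s}
=C\,\Gamma_ke^{-\vartheta k/2}\,\ell_k^{\,n/2+1-s}.$$
Now $\Gamma_ke^{-\vartheta k/2}\le e^{-3\vartheta k/8}$ and $\ell_k\ge h_*e^{-k}$. So $U_0=\K\sum_kv_k$ lies in $H^s$ for $s<s_n:=\frac n2+1+\frac\vartheta4$. It is smooth away from $o$, because $\K$ is pseudolocal.

Fix $s\in(\frac n2+1,s_n)$, and let $\eta$ be the geodesic. It commutes with $H$. By Lemma \ref{kelvin}, $U=\sum_ku_k$, where $u_k=\K\eta_*v_k$. Write $Du_k(t,o)=a_k(t)\operatorname{diag}(1,\dots,1,1-n)$, and define
$$L_k=\exp\int_0^t\sum_{j<k}a_j\,dt',\qquad\ell_k(t)=L_k\ell_k,\qquad h_k(t)=L_k^{1-n}h_k .$$
Then $\Theta_k=\log(\ell_k(t)/h_k(t))$ satisfies $\Theta_k(0)=-\vartheta k$ and $\dot\Theta_k=n\sum_{j<k}a_j$.

On any $[0,T]$ with $T<T^*$, the maps $\eta(t)$ are uniformly bi-Lipschitz and fix $o$. So (\ref{ker}) gives
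$$|a_j|\le C_T\int|y|^{1-n}|v_j|\le C_T\Gamma_je^{-(n-1)\vartheta j},$$
which is summable. In particular $\Theta_k\le-\vartheta k+C_T$.

Suppose that on $[0,T]$, for all $k$ and all $(r,z)\in\operatorname{supp}\omega_k$,
\begin{equation}\label{boot2}
\Theta_k\le C_1+1,\qquad\Bigl|\log\frac{\eta^r}{L_kr}\Bigr|\le\log2,\qquad\Bigl|\log\frac{L_k^{n-1}\eta^z}{z}\Bigr|\le\log2 .
\end{equation}
These quantities are Lipschitz in $t$ uniformly in $k$ and $(r,z)$, because $U^r/r$, $U^z/z$ and $\sum|a_j|$ are bounded. It therefore suffices to improve each bound by a fixed amount.

We show by induction on $k$ that $u_k$ is the velocity of a ring of type $(\Gamma_k,\ell_k(t),h_k(t))$ to which Lemma \ref{ring} applies. By (\ref{strain}) for $j<k$ we have $L_k\ge1$, so $h_k(t)\le h_*$. The $2$-form $d\eta_*v_k=\eta_*dv_k$ equals $\omega_k(t)\,dr\wedge dz$ for $z>0$, where $\omega_k(t)\ge0$ has integral $\Gamma_k$. By (\ref{boot2}), it is supported in the required rectangle. Since $\eta$ preserves volume,
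$$\omega_k(t)\circ\eta\le4(\eta^r/r)^{n-2}\omega_k\le\frac{C_2\Gamma_k}{\ell_k(t)h_k(t)} .$$
The ring built from $\omega_k(t)$ differs from $\eta_*v_k$ by a closed invariant form. This form is exact, so $\K$ annihilates it. This completes the induction.

Lemma \ref{ode} now applies with $K_j=na_j/\Gamma_j$. With $E_j=\Gamma_je^{\Theta_j/2}$, it gives
\begin{equation}\label{final}
T\le C_1,\qquad\Theta_k\le C_1,\qquad\int_0^TE_j\,dt\le C_1\vartheta .
\end{equation}
Since $L_k$ increases with $k$, we have $h_j(t)\le2^{k-j}h_k(t)$ for $j\ge k$. On the support of $\omega_k(t)$ we have $z\ge h_k(t)/2$ and $|x|\le Ch_k(t)$, with $C$ independent of $\vartheta$. Apply (\ref{in}) to $u_j$ for $j<k$, and (\ref{out}) for $j\ge k$. On that support we get
$$\Bigl|\frac{U^r}r-\sum_{j<k}a_j\Bigr|+\Bigl|\frac{U^z}z+(n-1)\sum_{j<k}a_j\Bigr|\le C\sum_j2^{-|j-k|/2}E_j ,$$
again with $C$ independent of $\vartheta$. Integrating along trajectories and using (\ref{final}), we bound both logarithms in (\ref{boot2}) by $C\vartheta$. Choose $\vartheta$ so that this is at most $\frac12<\log2$. Then (\ref{boot2}) holds on all of $[0,T^*)$, and (\ref{final}) gives $T^*\le C_1$.
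\end{proof}

\begin{rem}
The total circulation $\sum\Gamma_k$ is infinite, so there is no conflict with the global results \cite{OS,JNTX} for measures. On a closed surface the $L^2$ metric is geodesically complete for every $s>2$; see \cite{KLMP}. Theorem \ref{rough} shows that the $H^1$ metric does not share this property.
\end{rem}

\section{Stability and Completeness}

\subsection{Instability of the suspension flow}

\begin{cor}
For every $n\ge6$ there is a closed $n$ dimensional manifold $M$ such that the $H^1$ metric on $\D(M)$ is geodesically incomplete for every $s>\frac n2+1$. Both the steady flow $E_0$ and the state of rest are $C^\infty$ limits of initial velocities whose geodesics have finite lifetime.
\end{cor}

\begin{proof}
Take $X=\mathbb T^{n-6}$ in Theorem \ref{main}. By Theorem \ref{local}, the $H^s$ geodesic agrees with the flow of the smooth solution. It cannot be continued to the blow-up time, since $H^s\subset L^\infty$. For the state of rest, note that $cU(ct)$ solves (\ref{ea}) for every $c>0$.
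\end{proof}

\subsection{Limits of the construction}

\begin{rem}
The ansatz of Lemma \ref{red} cannot give blow-up in a lower dimension. If $S^3$ is replaced by $S^1$ or $S^2$, the conserved energy $\int(pa+q_+b_++q_-b_-)$ bounds $a$ in $H^1$. On $S^1$ this bounds $a$ itself. On $S^2$, let $y=\int_0^t\|a\|_{L^\infty}$. Then (\ref{sys}) gives $\|p\|_{L^\infty}\le C(1+t)e^{2y}$, and the inequality of Brezis and Gallouet \cite{BG} gives $\dot y\le C(1+t+y)^{1/2}$. So the solution is global in both cases.
\end{rem}

\begin{rem}
The singularity of Theorem \ref{main} is caused by the regularization. For the Euler equations, the same ansatz leads to (\ref{sys}) with $p=a$ and $q_\pm=b_\pm$. Then $a^2+b_+^2+b_-^2$ is conserved at each point, and all such solutions are global.
\end{rem}

\end{document}
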